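\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Alt}{\mathrm{Alt}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Higher property (T) and measure equivalence]{Higher property (T) and integrable measure equivalence of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the higher Kazhdan property $[T_n]$, $n\ge 2$, is not an invariant of measure equivalence of finitely generated groups, even when the coupling is $L^p$-integrable for all finite $p$.
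\end{abstract}

\maketitle

\section*{Introduction}

Kazhdan's property (T) amounts to the vanishing of the first cohomology with unitary coefficients \cite{BHV}. Requiring the vanishing in degrees $1,\dots,n$, one obtains the higher Kazhdan property $[T_n]$. Its first examples, the cocompact lattices in $p$-adic groups, go back to H.~Garland \cite{Garland} (see also \cite{DJ,GO}), and it gained importance when $[T_2]$ was found to imply Frobenius stability of finitely presented groups \cite{DGLT}. U.~Bader and R.~Sauer proved vanishing theorems of this kind for lattices in Lie groups \cite{BS1}, and in \cite{BS2} they studied $[T_n]$ as a property of abstract groups.

A basic theorem of A.~Furman \cite{Furman} says that property (T) is an invariant of measure equivalence, and it is natural to ask whether the same is true for $[T_n]$. Furman works with almost invariant vectors. In higher degrees one has to induce cocycles instead, and these need not remain square-integrable. As stressed in \cite{BS1}, no general induction scheme is available even for non-uniform lattices. The known results are positive and use additional hypotheses. In degree one it suffices that the coupling be $L^2$-integrable \cite{Shalom1}, and for uniform measure equivalence cohomology can be induced in all degrees \cite{Shalom2,GK}. Polynomial filling functions are used in \cite{BS1} to treat non-uniform lattices of higher rank, and A.~L\'opez Neumann and J.~Paucar \cite{LP} extended this method to $L^p$-measure equivalence and to lattices of rank one. As far as we know, the invariance of $[T_n]$ was undecided for every $n\ge 2$, both under measure equivalence and under its $L^p$-integrable versions with $p<\infty$.

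We give a negative answer in all these cases. Let $\Omega$ be the projective space of $K^d$, where $K=\F_q((1/t))$ and $d=n+2$, and let $C(\Omega,S)$ be the group of locally constant functions from $\Omega$ to a suitable discrete group $S$. Our groups are
\[
\Gamma=C(\Omega,S)\rtimes\Gamma_0,\qquad \Lambda=C(\Omega,S)\rtimes\SL_d(\F_q[t]),
\]
where $\Gamma_0$ is a cocompact lattice in $\SL_d(K)$. They admit a coupling which is $L^p$-integrable for all $p<\infty$, the group $\Gamma$ has $[T_n]$, and $H^n(\Lambda,\C)\neq0$. The difference comes from finitely additive measures on $\Omega$. The group $\SL_d(\F_q[t])$ preserves a non-zero one, against which a cohomology class of $S$ can be integrated, whereas $\Gamma_0$ does not. For integer-valued measures and the so-called $\widetilde A_{d-1}$ groups the latter fact is due to G.~Robertson \cite{Robertson}.

Section~\ref{sec-prelim} fixes the notation and collects the results that we quote. Section~\ref{sec-angles} contains two Hilbert space estimates. The first is a form of the method of angles of J.~Dymara and T.~Januszkiewicz \cite{DJ} (see also \cite{EJ,Kassabov,GO}), and the second is a version of the monogamy of entanglement. In Section~\ref{sec-Gamma} we exhaust $C(\Omega,S)$ by systems of subgroups indexed by the simplices of the building, which are modelled on the coefficient systems of P.~Schneider and U.~Stuhler \cite{SS}. Applying the method of angles to each system and passing to the limit, we prove that $\Gamma$ has $[T_n]$ (see Theorem~\ref{Gamma-has-T_n}). The non-zero classes of $\Lambda$ are constructed in Section~\ref{sec-Lambda} (see Proposition~\ref{H^n(Lambda)}). In Section~\ref{sec-ME} we estimate the cocycles of the coupling (see Proposition~\ref{coupling}) and choose $S$, which gives the main result, Theorem~\ref{main}.

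\section{Preliminaries}\label{sec-prelim}

\subsection{Unitary cohomology}\label{sec-unitary}
A countable group $H$ has {\it property $[T_n]$} if $H^j(H,V)=0$ for $1\le j\le n$ and every unitary representation $V$ of $H$. It has the weaker {\it property $(T_n)$} if this holds whenever $V^H=0$ \cite[Definition 1.1]{BS1}. Property $[T_n]$ passes to subgroups of finite index by Shapiro's lemma, to overgroups of finite index by the transfer, and to finite direct products by the Hochschild--Serre spectral sequence.

Property $[T_1]$ is equivalent to (T). A group with (T) is finitely generated and has finite abelianization. It also carries a finitely supported probability measure $\nu$, such that $1-\pi(\nu)$ is invertible for every unitary representation $\pi$ without non-zero invariant vectors (see \cite{BHV}).

By a projection we mean an orthogonal one. For projections $P_1,\dots,P_m$ one has
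\begin{align}\label{Gram}
\|P_1+\dots+P_m\|\le 1+(m-1)\max_{k\ne l}\|P_kP_l\|,
\end{align}
since the left-hand side is the norm of the operator matrix $(P_kP_l)_{k,l}$.

\subsection{Measure equivalence}
A {\it coupling} of countable groups $\Gamma$ and $\Lambda$ is a non-zero standard measure space with commuting measure preserving actions of $\Gamma$ on the left and $\Lambda$ on the right, which have fundamental domains $Y$ and $X$, respectively, of finite measure. If a coupling exists, the groups are {\it measure equivalent}. For instance, two lattices in a locally compact second countable group $G$ are coupled by $G$. The {\it cocycles} $\alpha:\Gamma\times X\to\Lambda$ and $\beta:\Lambda\times Y\to\Gamma$ are defined by
\[
\gamma x\in X\alpha(\gamma,x),\qquad y\lambda\in\beta(\lambda,y)Y.
\]
Suppose that the groups are finitely generated, with word lengths $|\cdot|_\Gamma$ and $|\cdot|_\Lambda$. The coupling is {\it $L^p$-integrable} \cite{BFS} if $X$ and $Y$ can be chosen so that $|\alpha(\gamma,\cdot)|_\Lambda\in L^p(X)$ and $|\beta(\lambda,\cdot)|_\Gamma\in L^p(Y)$ for all $\gamma$ and $\lambda$.

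\subsection{The building of \texorpdfstring{$\SL_d(K)$}{SLd(K)}}
Let $d\ge3$, $K=\F_q((1/t))$, $\cO=\F_q[[1/t]]$, $A=\F_q[t]$ and $Q=\SL_d(K)$. Denote by $\Delta$ the building of $Q$ (see \cite{AB}). It is a contractible simplicial complex of dimension $d-1$, whose vertices are the homothety classes of $\cO$-lattices in $K^d$. Its simplices are the non-empty chains of $\cO$-lattices which are stable under homotheties. The simplices of codimension $0$ and $1$ are called {\it chambers} and {\it panels}. The vertices have {\it types} $1,\dots,d$, which are preserved by $Q$. Each panel lies in $q+1$ chambers. The link of a simplex of codimension $2$ is either a complete bipartite graph or the incidence graph of a projective plane of order $q$, so the non-trivial singular values of its averaging operator are at most $q^{-1/2}$.

The distance $\dist$ in the $1$-skeleton between the classes of $M$ and $M'$ is the least $b'-b$ such that $t^bM\subseteq M'\subseteq t^{b'}M$. Let $x_0$ be the class of $\cO^d$, and put $|g|=\dist(x_0,gx_0)$ for $g\in Q$.

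\subsection{Lattices in \texorpdfstring{$\SL_d(K)$}{SLd(K)}}\label{sec-lattices}
The group $Q$ has cocompact lattices, which come from division algebras over $\F_q(t)$ (see \cite{BH}). Such a lattice is residually finite and has finitely many conjugacy classes of finite subgroups, so it is virtually torsion-free. We fix a torsion-free cocompact lattice $\Gamma_0$ in $Q$. It acts freely on the set of simplices of $\Delta$, with finitely many orbits.

Let $\Lambda_0=\SL_d(A)$. This is a finitely generated lattice in $Q$. Since $d\ge3$, by the theorem of Lubotzky, Mozes and Raghunathan \cite{LMR} there is a constant $c$ such that
\begin{align}\label{LMR}
|\lambda|_{\Lambda_0}\le c(1+|\lambda|),\qquad\lambda\in\Lambda_0.
\end{align}
Each $\cO$-lattice $M$ is $\Lambda_0$-equivalent to a unique $\bigoplus_i t^{a_i}\cO e_i$ with $a_1\ge\dots\ge a_d$ (see \cite{Soule}). Consequently,
\begin{align}\label{count}
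\#(A^d\cap t^jM)=\prod_{i=1}^d q^{\max(0,\,a_i+j+1)}.
\end{align}
We put $\deg M=\sum_i a_i$, which is the logarithm to base $q$ of the volume of $M$, and $h(M)=a_1-a_d$. The number $h(M)$ depends only on the class $x$ of $M$, and
\begin{align}\label{height}
h(x)=\min_{\lambda\in\Lambda_0}\dist(x_0,\lambda x).
\end{align}
Indeed, $h(x)$ is the distance from $x_0$ to the class of $\bigoplus_i t^{a_i}\cO e_i$. On the other hand, if $t^b\cO^d\subseteq M\subseteq t^{b'}\cO^d$, then $A^d\cap t^{-b}M$ spans $K^d$ and $A^d\cap t^{-b'-1}M=0$, whence $b\le a_d$ and $a_1\le b'$.

\subsection{Boolean powers and distributions}
Let $\Omega$ be the projective space of $K^d$. The image in $\Omega$ of $W\subseteq K^d\setminus\{0\}$ is denoted by $[W]$. Given a countable group $S$, the {\it Boolean power} $N=C(\Omega,S)$ is the countable group of locally constant maps $\Omega\to S$. For $s\in S$ and a clopen set $B\subseteq\Omega$ let $s_B\in N$ be equal to $s$ on $B$ and to $1$ elsewhere, and let $S_B=\{s_B\mid s\in S\}$. We identify $S$ with $S_\Omega$. Put
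\[
G=N\rtimes Q,\qquad\Gamma=N\rtimes\Gamma_0,\qquad\Lambda=N\rtimes\Lambda_0,
\]
where $gs_Bg^{-1}=s_{gB}$ for $g\in Q$. Observe that $Q$ commutes with $S$. Each element of $N$ has an open stabilizer in $Q$, so $G$ is a locally compact group, in which $N$ is discrete and $Q$ is open. The groups $\Gamma$ and $\Lambda$ are lattices in $G$.

A {\it distribution} with values in an abelian group is a finitely additive function on the clopen subsets of $\Omega$. If a subgroup $H$ of $Q$ acts on the values, then $\mu$ is called {\it $H$-equivariant} when $\mu(gB)=g\mu(B)$ for all $g\in H$ and all $B$.

\section{On angles between subspaces}\label{sec-angles}

\subsection{The complex of a family of subspaces}
Let $\cH_1,\dots,\cH_d$ be closed subspaces of a Hilbert space $\cH$. For $I\subseteq\{1,\dots,d\}$ denote by $P_I$ the projection onto $\bigcap_{i\in I}\cH_i$ and by $I^c$ the complement of $I$. We write $P_i$ and $P_{ij}$ for $P_{\{i\}}$ and $P_{\{i,j\}}$. The spaces
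\[
\cK^k=\bigoplus_{\#J=k}e_J\otimes P_{J^c}\cH\ \subseteq\ \textstyle\bigwedge^k\C^d\otimes\cH
\]
form a complex, whose differential $\delta$ is the exterior multiplication by $e_1+\dots+e_d$. Throughout this subsection we assume that
\begin{align}\label{angle}
\|P_iP_j-P_{ij}\|\le\e:=(20d^4)^{-1}\quad\text{for all }i\ne j.
\end{align}
Results of the following kind are known \cite{DJ,GO}, and we include a short proof of the form that we need. Its first step is an inequality from \cite{FNW}.

\begin{lem}\label{P_IP_I'}
For all $I,I'$ one has $\|P_IP_{I'}-P_{I\cup I'}\|\le18d^2\e$.
\end{lem}
\begin{proof}
Put $R_i=1-P_i$. By \eqref{Gram} and \eqref{angle} the operator $R_i+R_j$ is at least $1-\e$ on the complement of $P_{ij}\cH$, and it is zero on $P_{ij}\cH$. Hence $(R_i+R_j)^2\ge(1-\e)(R_i+R_j)$, that is, $R_iR_j+R_jR_i\ge-\e(R_i+R_j)$. It follows that $R=\sum_{i\in I}R_i$ satisfies $R^2\ge(1-d\e)R\ge R/2$. Since $\ker R=P_I\cH$, we get $R\ge(1-P_I)/2$.

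Let $w$ be a product of at most $2d$ factors $P_i$, $i\in I$, in which each of them occurs. The commutator of two factors has norm at most $2\e$. Moving $P_i$ to the left, we see that $\|R_iw\|\le4d\e$ for $i\in I$. Therefore,
\[
\|w-P_I\|=\|(1-P_I)w\|\le\sqrt{2d}\cdot4d\e\le6d^2\e.
\]
It remains to apply this to $w=\prod_{i\in I}P_i$, to $w'=\prod_{i\in I'}P_i$ and to $ww'$.
\end{proof}

\begin{prop}\label{K-exact}
The complex $\cK^*$ is exact at $\cK^k$ for $1\le k\le d-1$.
\end{prop}
\begin{proof}
Consider $\square=\delta\delta^*+\delta^*\delta$ on $\cK^k$ as a block matrix indexed by the sets $J$. Its diagonal block at $J$ is $(d-k)+\sum_{j\in J}P_{J^c\cup\{j\}}\ge1$. The block from $J$ to $J'\ne J$ is zero, unless $J'$ is obtained by replacing one element of $J$. In that case the contributions of $\delta\delta^*$ and $\delta^*\delta$ have opposite signs, and the block is
\[
\pm\big(P_{J^c\cup J'^c}-P_{J'^c}P_{J^c}\big).
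\]
Each row has at most $d^2$ such blocks. By Lemma~\ref{P_IP_I'} we get $\square\ge1-18d^4\e>0$, so $\square$ is invertible. Let $\delta z=0$ and write $z=\square u$. Then $\delta\delta^*\delta u=0$, whence $\delta^*\delta u=0$ and $z=\delta\delta^*u$.
\end{proof}

\subsection{Quasirandom groups}
We borrow the following term from \cite{Gowers}.

\begin{defn}
Let $D\ge2$ be an integer. A group is {\it $D$-quasirandom} if all its unitary representations of dimension less than $D$ are trivial.
\end{defn}

Clearly, such a group is perfect.

\begin{lem}\label{monogamy}
Let $\pi_1,\pi_2,\pi_3$ be pairwise commuting unitary representations of a $D$-quasirandom group $S$ on $V$, such that $\pi_2$ has no non-zero invariant vectors. Let $P$ and $P'$ be the projections onto the invariant vectors of $s\mapsto\pi_1(s)\pi_2(s)$ and $s\mapsto\pi_2(s)\pi_3(s)$, respectively. Then $\|P'P\|\le D^{-1/2}$.
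\end{lem}
\begin{proof}
Let $\cM$ be the von Neumann algebra generated by $\pi_2(S)$. It has no summand of type $\mathrm I_k$ with $k<D$. For such a summand has the form $C(Z,M_k(\C))$, and evaluating at the points of $Z$ we would find that $\pi_2$ is trivial on it. By the type decomposition \cite[Chapter V]{Takesaki}, $\cM$ is thus a direct sum of algebras, each containing a unital copy of $M_k(\C)$ for some $k\ge D$. The central projections of $\cM$ commute with all three representations, so we may assume that there is only one summand. Then $\cM$ contains unitaries $u,u'$ with $u'uu'^*=\zeta u$, where $\zeta$ is a primitive $k$-th root of unity.

For $x,y\in PV$, $a\in\cM$ and $s\in S$ we have
\[
\langle a\pi_2(s)x,\pi_2(s)y\rangle=\langle a\pi_1(s)^{-1}x,\pi_1(s)^{-1}y\rangle=\langle ax,y\rangle.
\]
By linearity and weak continuity it follows that $PabP=PbaP$ for all $a,b\in\cM$. Similarly $P'abP'=P'baP'$. In particular, $P'u^jP'=\zeta^jP'u^jP'$, so the projections $u^jP'u^{-j}$, $0\le j<k$, are pairwise orthogonal.

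Let $x\in PV$. Since $\pi_3(s)$ preserves $PV$ and commutes with $\cM$,
\[
\langle u^j\pi_2(s)\pi_3(s)u^{-j}x,x\rangle=\langle u^j\pi_2(s)u^{-j}x,\pi_3(s)^{-1}x\rangle=\langle\pi_2(s)\pi_3(s)x,x\rangle.
\]
The projection $P'$ lies in the weakly closed span of the operators $\pi_2(s)\pi_3(s)$, whence $\langle u^jP'u^{-j}x,x\rangle=\|P'x\|^2$. Summing over $j$, we obtain $k\|P'x\|^2\le\|x\|^2$.
\end{proof}

\section{The groups \texorpdfstring{$N^r_\sigma$}{Nr} and the cohomology of \texorpdfstring{$\Gamma$}{Gamma}}\label{sec-Gamma}

\subsection{The partitions \texorpdfstring{$\cP^r_\sigma$}{Pr}}

\begin{lem}\label{chart}
Let $M_0,M_1,M_2$ be $\cO$-lattices contained in an $\cO$-lattice $M$, let $v\notin M$, and denote by $\bar M_i$ the image of $M_i$ in $K^d/Kv$. If $\bar M_1=\bar M_2$, then $[v+M_1]=[v+M_2]$. If $\bar M_1\cap\bar M_2=\bar M_0$, then $[v+M_1]\cap[v+M_2]=[v+M_0]$.
\end{lem}
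\begin{proof}
Choose a linear form $\ell$ with $\ell(v)=1$ and $\ell(M)\subseteq t^{-1}\cO$, and identify $K^d/Kv$ with $\ker\ell$, so that $\bar m=m-\ell(m)v$. For $m\in M$ the scalars $1\pm\ell(m)$ are units, and
\[
\frac{v+m}{1+\ell(m)}=v+\frac{\bar m}{1+\ell(m)},\qquad\frac{v+\bar m}{1-\ell(m)}=v+\frac m{1-\ell(m)}.
\]
Hence $[v+M_i]=[v+\bar M_i]$. Since $v+\ker\ell$ maps injectively to $\Omega$, both claims follow.
\end{proof}

Given a simplex $\sigma$ and $0\ne v\in K^d$, let $\sigma(v)$ be the largest member of the chain $\sigma$ which does not contain $v$. Then $\sigma(w)=\sigma(v)$ for $w\in v+\sigma(v)$. Thus, for each $r\ge0$ the open sets $v+t^{-r}\sigma(v)$ form a partition of $K^d\setminus\{0\}$, and this partition is invariant under homotheties.

\begin{defn}
We denote by $\cP^r_\sigma$ the finite clopen partition of $\Omega$ with the {\it blocks} $[v+t^{-r}\sigma(v)]$, and we put $N^r_\sigma=\prod_{B\in\cP^r_\sigma}S_B$. The blocks of $\cP_x^0$, where $x$ is a vertex, are called the {\it discs at $x$}.
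\end{defn}

So the discs at the class of $M$ are the sets $[v+M]$ with $v\in tM\setminus M$. It is clear that $N^r_\tau\subseteq N^r_\sigma$ for $\sigma\subseteq\tau$ and that $gN^r_\sigma g^{-1}=N^r_{g\sigma}$ for $g\in Q$. For a fixed $\sigma$ the partitions $\cP^r_\sigma$ become finer as $r$ grows, and by compactness each clopen set is a union of blocks for large $r$. In particular, $N=\bigcup_rN^r_\sigma$.

\begin{lem}\label{generation}
Let $r\ge0$.
\begin{enumerate}
\item The group $N^r_\sigma$ is generated by the groups $N^r_C$, where $C$ runs over the chambers containing $\sigma$.
\item Each clopen set is a finite disjoint union of blocks of partitions $\cP^r_x$, where $x$ runs over the vertices. In particular, the groups $N^r_x$ generate $N$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), given $v$, choose a chamber $C\supseteq\sigma$ which contains $\sigma(v)+\cO v$. Then $C(v)=\sigma(v)$, so each block of $\cP_\sigma^r$ is a block of some $\cP^r_C$.

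For (2), a clopen set is a union of blocks $[v+t^{-r'}M]$ of $\cP^{r'}_{x_0}$ for some $r'\ge r$, where $v\in tM\setminus M$. Put $M_1=t^{-1}\cO v+t^{r-r'}M$. Then $v\in tM_1\setminus M_1$, and $[v+t^{-r}M_1]=[v+t^{-r'}M]$ by Lemma~\ref{chart}.
\end{proof}

\begin{lem}\label{panels}
Let $S$ be $D$-quasirandom, $r\ge1$, $\sigma$ a simplex of codimension $2$ and $B\in\cP^r_\sigma$. Let $W$ be a unitary representation of $N^r_\sigma$ with $W^{S_B}=0$. Then for one of the two types of panels $\tau\supseteq\sigma$ the average of the projections onto $W^{N^r_\tau}$ has norm at most $q^{-1}+D^{-1/2}$.
\end{lem}
\begin{proof}
Let $B=[v+t^{-r}L']$ with $L'=\sigma(v)$, and let $L$ be the successor of $L'$ in $\sigma$. A panel $\tau\supseteq\sigma$ is obtained by inserting one homothety class in the chain $\sigma$. If $\dim L/L'\le2$, then for one of the two types nothing is inserted between $L'$ and $L$. For such $\tau$ we have $B\in\cP^r_\tau$, so $W^{N^r_\tau}=0$.

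Otherwise $\dim L/L'=3$. Consider the $q^2+q+1$ panels $\tau$ obtained by inserting $M$ with $\dim M/L'=1$. These are the points of the projective plane of $L/L'$. One of them is given by $v$, and for it again $B\in\cP^r_\tau$ and $W^{N^r_\tau}=0$. The others are distributed among the $q+1$ lines through this point, $q$ on each line, and for them $[v+t^{-r}M]\in\cP^r_\tau$. We have $v\notin t^{-r}L$ and $L\cap Kv=\cO v$. So Lemma~\ref{chart} shows that the block $[v+t^{-r}M]$ depends only on the line, and that the resulting blocks $B_1,\dots,B_{q+1}$ satisfy $B_k\cap B_l=B$ for $k\ne l$.

Let $P_k$ be the projection onto $W^{S_{B_k}}$. Applying Lemma~\ref{monogamy} to the actions of $S_{B_k\setminus B}$, $S_B$ and $S_{B_l\setminus B}$, we get $\|P_kP_l\|\le D^{-1/2}$ for $k\ne l$. The average in question is dominated by $\frac q{q^2+q+1}\sum_kP_k$, and the result follows from \eqref{Gram}.
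\end{proof}

\subsection{The complexes \texorpdfstring{$\cC^*_r$}{Cr}}
Put $D_d=(60d^4)^4$, and let $V$ be a unitary representation of $\Gamma$. Order the vertices of each simplex by their types. Denote by $\cC_r^*$ the complex of $\Gamma_0$-equivariant simplicial cochains $\varphi$ of $\Delta$, such that $\varphi(\sigma)\in V^{N^r_\sigma}$ for all $\sigma$.

\begin{prop}\label{C_r-exact}
Let $q\ge D_d$, let $S$ be $D_d$-quasirandom and $r\ge1$. Then $H^0(\cC^*_r)=V^\Gamma$ and $H^k(\cC_r^*)=0$ for $1\le k\le d-2$.
\end{prop}
\begin{proof}
The first claim follows from Lemma~\ref{generation}(2). We drop the index $r$ and write $D=D_d$. Let $\cH=\cC^{d-1}$ be the space of equivariant functions $f$ on the chambers with $f(C)\in V^{N_C}$, the inner product being the sum over the $\Gamma_0$-orbits. Let $\cH_i$ consist of those $f$ for which $f(C)$ depends only on the panel of $C$ without a vertex of type $i$. The chambers containing a given simplex are connected by galleries. So, for $J\ne\emptyset$, the space $P_{J^c}\cH$ consists of the functions which depend only on the face $\sigma$ of $C$ of type $J$. By Lemma~\ref{generation}(1) the value at $\sigma$ lies in $V^{N_\sigma}$. This identifies $\cC^k$ with $\cK^{k+1}$, $k\ge0$, compatibly with the differentials. In view of Proposition~\ref{K-exact} it remains to verify \eqref{angle}.

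Let $f\in\cH_i$ and $g\in\cH_j$ be orthogonal to $P_{ij}\cH$. Fix a simplex $\sigma$ of type $\{i,j\}^c$. Denote by $\E$ the average over the chambers containing $\sigma$, and put $\|f\|_\sigma^2=\E\|f\|^2$. Since $3D^{-1/4}=\e$, it is enough to prove that
\begin{align}\label{local}
|\E\langle f,g\rangle|\le3D^{-1/4}\|f\|_\sigma\|g\|_\sigma,
\end{align}
for then we sum over the orbits of such $\sigma$ and apply the Cauchy--Schwarz inequality. The spectral bound for the link of $\sigma$ gives
\begin{align}\label{mixing}
|\E\langle f,g\rangle-\langle\E f,\E g\rangle|\le q^{-1/2}\|f\|_\sigma\|g\|_\sigma.
\end{align}

The vectors $\E f$ and $\E g$ are orthogonal to $V^{N_\sigma}$, because $f,g\perp P_{ij}\cH$. The groups $S_B$, $B\in\cP_\sigma$, are normal in $N_\sigma$ and generate it. Splitting off their invariant vectors one after another, we write $(V^{N_\sigma})^\perp$ as an orthogonal sum of $N_\sigma$-invariant subspaces $W_B$ with $W_B^{S_B}=0$. Let $f_B$ and $g_B$ be the components of $f$ and $g$ in $W_B$, and put $\eta=q^{-1}+D^{-1/2}$. Suppose that the panels given by Lemma~\ref{panels} for $W_B$ are those on which $f$ depends, the other case being symmetric. The value of $f_B$ at a panel $\tau$ is fixed by the projection $P_\tau$ onto $W_B^{N_\tau}$. So, for a unit vector $x\in W_B$,
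\[
|\langle\E f_B,x\rangle|=|\E\langle f_B,P_\tau x\rangle|\le\|f_B\|_\sigma\,\langle(\E P_\tau)x,x\rangle^{1/2}\le\eta^{1/2}\|f_B\|_\sigma.
\]
Hence $|\langle\E f_B,\E g_B\rangle|\le\eta^{1/2}\|f_B\|_\sigma\|g_B\|_\sigma$. Summing over $B$, we get $|\langle\E f,\E g\rangle|\le\eta^{1/2}\|f\|_\sigma\|g\|_\sigma$. Together with \eqref{mixing} and $q\ge D$ this proves \eqref{local}.
\end{proof}

\begin{rem}\label{Garland}
For the trivial group $S$, Proposition~\ref{C_r-exact} is Garland's theorem \cite{Garland,DJ} that $\Gamma_0$ has $[T_{d-2}]$ when $q$ is large.
\end{rem}

\subsection{Distributions with values in \texorpdfstring{$H^n(S,V)$}{Hn(S,V)}}
Since $\Gamma_0$ commutes with $S$, it acts on $H^n(S,V)$ through the coefficients.

\begin{lem}\label{no-distribution}
Every $\Gamma_0$-equivariant distribution $\mu$ with values in $H^n(S,V)$ is zero.
\end{lem}
\begin{proof}
Let $E$ be the set of homothety classes of pairs of $\cO$-lattices $(M',M)$ with $M'\subset M$ of index $q$. The sets $[M\setminus M']$ are exactly the discs. For $(L',L)\in E$ the disc $[L\setminus L']$ is the disjoint union of the discs $[M\setminus t^{-1}L]$, where $M/t^{-1}L$ runs over the lines of $L/t^{-1}L$ outside the hyperplane $L'/t^{-1}L$. So the equivariant function $\varphi(M',M)=\mu([M\setminus M'])$ satisfies $R\varphi=\varphi$, where
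\[
(R\varphi)(L',L)=\sum_M\varphi(t^{-1}L,M)
\]
with the same range of $M$.

Let us first consider $R$ on the Hilbert space $V^m$ of equivariant functions $E\to V$, where $m$ is the number of $\Gamma_0$-orbits in $E$. For each vertex $L$ the operator $R$ is given by the non-incidence matrix $R_0$ between the hyperplanes and the lines of $\F_q^d$. A line lies outside $q^{d-1}$ hyperplanes, and two distinct lines lie outside $q^{d-1}-q^{d-2}$ hyperplanes. Hence $R_0^*R_0\ge q^{d-2}$. An element of $E$ occurs at exactly one vertex as a hyperplane and at exactly one vertex as a line. Summing over the orbits of vertices, we get $\|R\psi\|^2\ge q^{d-2}\|\psi\|^2$ for $\psi\in V^m$.

As $d\ge3$, the operator $T=R-1$ is bounded below on $V^m$. It commutes with the unitary action of $S$, and so does its left inverse $(T^*T)^{-1}T^*$. Therefore $T$ is injective on $H^n(S,V^m)=H^n(S,V)^m$, and $\varphi=0$. Thus $\mu$ vanishes on the discs, and $\mu=0$ by Lemma~\ref{generation}(2).
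\end{proof}

For a finite clopen partition $\cP$ of $\Omega$ write $N_\cP=\prod_{B\in\cP}S_B$.

\begin{lem}\label{product}
Let $n\ge2$ and let $S$ have $[T_{n-1}]$. To each $\omega\in H^n(N_\cP,V)$ one can attach classes $\omega(B)\in H^n(S,V)$, $B\in\cP$, in such a way that
\begin{enumerate}
\item $\omega=0$, whenever all $\omega(B)$ are zero;
\item if $\cP'$ is coarser than $\cP$ and $\omega'$ is the restriction of $\omega$ to $N_{\cP'}$, then $\omega'(B')=\sum_{B\subseteq B'}\omega(B)$ for $B'\in\cP'$;
\item $(\gamma\omega)(\gamma B)=\gamma(\omega(B))$ for $\gamma\in\Gamma_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H_1$ and $H_2$ have $[T_{n-1}]$, and let $W$ be a unitary representation of $H_1\times H_2$. The inflation-restriction sequence
\[
0\to H^n(H_1,W^{H_2})\to H^n(H_1\times H_2,W)\to H^n(H_2,W)^{H_1}
\]
is exact. Choose $\nu$ for $H_1$ as in Section~\ref{sec-unitary}. Then $1-\nu$ acts invertibly on $(W^{H_1})^\perp$, hence on $H^n(H_2,(W^{H_1})^\perp)$, and it annihilates the $H_1$-invariant classes. So the last term of the sequence is $H^n(H_2,W^{H_1})$, and inflation from $H_2$ splits the sequence. By induction on the number of blocks, the inflation maps give an isomorphism
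\[
\bigoplus_{B\in\cP}H^n(S_B,V_B)\cong H^n(N_\cP,V),
\]
where $V_B$ consists of the vectors fixed by $S_{B_1}$ for all blocks $B_1\ne B$.

The element $s_B$ acts on $V_B$ in the same way as $s\in S$. So $H^n(S_B,V_B)=H^n(S,V_B)$, which is a direct summand of $H^n(S,V)$. Let $\omega(B)$ be the component of $\omega$ at $B$. Then (1) and (3) are clear. If $B\subseteq B'\in\cP'$, then $V_B\subseteq V_{B'}$, and the projection $N_{\cP'}\to S_B$ factors through $S_{B'}$. This gives (2).
\end{proof}

\subsection{Property \texorpdfstring{$[T_n]$}{[Tn]}}

\begin{thrm}\label{Gamma-has-T_n}
Let $2\le n\le d-2$ and $q\ge D_d$, and let $S$ be a $D_d$-quasirandom group with $[T_{n-1}]$. Then $\Gamma=C(\Omega,S)\rtimes\Gamma_0$ has $[T_n]$.
\end{thrm}
\begin{proof}
Let $V$ be a unitary representation of $\Gamma$, and let $C^j(N,V)$ be the group of all maps $N^j\to V$. The tensor product of the chain complex of $\Delta$ with the bar resolution of $N$ is a free resolution of $\mathbb Z$ over $\Gamma$. So $H^*(\Gamma,V)$ is the cohomology of the double complex $T$, in which $T^{k,j}$ consists of the $\Gamma_0$-equivariant maps sending each $k$-simplex $\sigma$ to an element of $C^j(N,V)$. For $r\ge1$ define the double complex $T_r$ in the same way, with $C^j(N^r_\sigma,V)$ in place of $C^j(N,V)$ and with restriction maps in the simplicial differential. As $\Gamma_0$ acts freely on the simplices, the restrictions $T_{r+1}\to T_r$ are surjective and $T=\varprojlim T_r$. By \cite[Theorem 3.5.8]{Weibel} there are exact sequences
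\begin{align}\label{Milnor}
0\to{\varprojlim}^1H^{k-1}(T_r)\to H^k(\Gamma,V)\to\varprojlim H^k(T_r)\to0.
\end{align}

Consider the spectral sequence of $T_r$, whose term $E_1^{k,j}$ consists of the equivariant $k$-cochains with values in the groups $H^j(N^r_\sigma,V)$. Each $N^r_\sigma$ is a finite power of $S$, so the rows $j=1,\dots,n-1$ vanish. The row $j=0$ is $\cC_r^*$. By Proposition~\ref{C_r-exact} we have $H^0(T_r)=V^\Gamma$ and $H^k(T_r)=0$ for $1\le k<n$, while $H^n(T_r)$ embeds in $E_2^{0,n}$. The tower $H^0(T_r)$ is constant, so \eqref{Milnor} gives $H^k(\Gamma,V)=0$ for $1\le k<n$ and $H^n(\Gamma,V)=\varprojlim H^n(T_r)$.

An element of this limit is thus determined by a $\Gamma_0$-equivariant family of classes $\omega^r_x\in H^n(N^r_x,V)$, where $x$ is a vertex and $r\ge1$. Here $\omega_x^{r+1}$ restricts to $\omega_x^r$, and for each edge $e$ with ends $x,y$ the classes $\omega^r_x$ and $\omega^r_y$ have the same restriction to $N^r_e$. By Lemma~\ref{product}(2) there is a distribution $\mu_x$ with $\mu_x(B)=\omega_x^r(B)$ for all $r$ and all $B\in\cP^r_x$. For the same reason $\mu_x$ and $\mu_y$ agree on the blocks of all the partitions $\cP^r_e$, so $\mu_x=\mu_y$. Since $\Delta$ is connected, $\mu_x$ does not depend on $x$, and hence it is $\Gamma_0$-equivariant by Lemma~\ref{product}(3). It is zero by Lemma~\ref{no-distribution}, and so all $\omega^r_x$ are zero by Lemma~\ref{product}(1).
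\end{proof}

\section{Distributions and \texorpdfstring{$H^n(\Lambda,V)$}{Hn(Lambda,V)}}\label{sec-Lambda}

We regard representations of $\Lambda_0$ as representations of $\Lambda$ on which $N$ acts trivially.

\begin{lem}\label{integration}
Let $n\ge1$ and $H^n(S,\C)\ne0$. If there is a non-zero $\Lambda_0$-equivariant distribution $\mu$ with values in a unitary representation $V$ of $\Lambda_0$, then $H^n(\Lambda,V)\ne0$.
\end{lem}
\begin{proof}
Let $\theta:S^{n+1}\to\C$ be a normalized homogeneous cocycle which is not a coboundary. For $f_i\in N$ and $\lambda_i\in\Lambda_0$ put
\[
\Theta(f_0\lambda_0,\dots,f_n\lambda_n)=\int_\Omega\theta(f_0(\xi),\dots,f_n(\xi))\,d\mu(\xi).
\]
The integrand is locally constant, so this is a finite sum. The map $\Theta$ is invariant under left multiplication by $N$, because $\theta$ is $S$-invariant, and it is $\Lambda_0$-equivariant, because $\mu$ is. The cocycle identity holds under the integral sign. If $\mu(B)\ne0$, then the restriction of $\Theta$ to $S_B$ is $\theta\cdot\mu(B)$. It is not a coboundary, since $S_B$ acts trivially on $V$.
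\end{proof}

The distributions that we need are values at zero of partial zeta functions. For $0\ne v\in A^d$ let $\deg v$ be the largest degree of a coordinate of $v$. Given $a\in\F_q^d=(A/tA)^d$ and a clopen set $B$, consider the power series
\[
Z_a(B,z)=\sum z^{\deg v},
\]
the sum being over the non-zero $v\in a+tA^d$ with $[v]\in B$.

\begin{lem}\label{zeta}
The series $(1-q^dz)Z_a(B,z)$ is a polynomial. The values $\mu_a(B)=Z_a(B,1)$ of the rational functions $Z_a(B,z)$ form distributions, such that $\mu_{\lambda a}(\lambda B)=\mu_a(B)$ for $\lambda\in\Lambda_0$.
\end{lem}
\begin{proof}
The set $W=\{w\in\cO^d\setminus t^{-1}\cO^d\mid[w]\in B\}$ is a union of $k$ cosets of $t^{-m}\cO^d$ for some $k$ and $m\ge1$. The coefficient of $z^j$ in $Z_a(B,z)$ is the number of points of $a+tA^d$ in $t^jW$. Since $K^d=tA^d\oplus\cO^d$, it equals $kq^{d(j-m)}$ for $j\ge m$. This proves the first claim, and additivity in $B$ is obvious.

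The difference $\deg(\lambda v)-\deg v$ is the restriction of a locally constant function on $\Omega$. By additivity we may assume that it is equal to a constant $j$ on $B$. Then $Z_{\lambda a}(\lambda B,z)=z^jZ_a(B,z)$, and we put $z=1$.
\end{proof}

\begin{prop}\label{H^n(Lambda)}
Let $n\ge1$ and $H^n(S,\C)\ne0$. Then $H^n(\Lambda,\C)\ne0$, and $\Lambda$ does not have $(T_n)$.
\end{prop}
\begin{proof}
The distribution $\sum_a\mu_a$ is $\Lambda_0$-invariant. Its value at $\Omega$ is $-1$, because
\[
\sum_aZ_a(\Omega,z)=\sum_{j\ge0}(q^{d(j+1)}-q^{dj})z^j=\frac{q^d-1}{1-q^dz}.
\]
So $H^n(\Lambda,\C)\neq0$ by Lemma~\ref{integration}.

The family $\mu=(\mu_a)_a$ is an equivariant distribution with values in $V=\ell^2(\F_q^d)$. For $B=[e_1+t^{-1}\cO^d]$ one can take $m=1$ in the proof of Lemma~\ref{zeta}. So only the constant term of $Z_a(B,z)$ depends on $a$, and $\mu_{e_1}(B)-\mu_{e_2}(B)=1$. As $e_1$ and $e_2$ lie in the same $\Lambda_0$-orbit, the projection of $\mu$ to $(V^{\Lambda_0})^\perp$ is non-zero. Lemma~\ref{integration} now gives $H^n(\Lambda,(V^{\Lambda_0})^\perp)\ne0$.
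\end{proof}

\section{Measure equivalence of \texorpdfstring{$\Gamma$}{Gamma} and \texorpdfstring{$\Lambda$}{Lambda}}\label{sec-ME}

\subsection{The word length in \texorpdfstring{$\Lambda$}{Lambda}}
We first show that a generic ray issuing from a vertex $x$ comes close to the orbit $\Lambda_0x_0$ in time linear in $h(x)$.

\begin{lem}\label{descent}
Let $M$ be an $\cO$-lattice and $h=h(M)$. There is an integer $k$ with $0\le k\le d(2h+d+2)$, such that each non-zero coset of $t^{-1}M$ in $M$ contains a vector $y$ with $h(M+t^k\cO y)\le d+2$.
\end{lem}
\begin{proof}
Rescaling $M$, we assume that $a_1=0$ and $a_d=-h$. Put
\[
m=h+d+2,\qquad k=dm-\deg M-2d-2.
\]
Since $-dh\le\deg M\le0$, the number $k$ lies in the required range. For $y\in M\setminus t^{-1}M$ the $\cO$-lattice $M_y=M+t^k\cO y$ has degree $dm-2d-2$. If $A^d\cap t^{-m}M_y=0$, then by \eqref{count} all the exponents of $M_y$ are at most $m-1$. Hence all of them are at least $m-d-3$, and $h(M_y)\le d+2$. Call $y$ {\it bad} if $A^d\cap t^{-m}M_y\ne0$. It is enough to show that the bad vectors have measure less than $q^{-d}$ for the Haar probability measure of $M$.

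Let $0\ne w\in A^d$ and $t^mw\in M_y$. Define $j$ by $t^mw\in t^jM\setminus t^{j-1}M$. Then $j\le k$, and $j\ge m$ by \eqref{count}. It follows that $y\in\cO^\times t^{m-j}w+t^{-j}M$, and this set has measure at most $q^{-j(d-1)}$. Using \eqref{count} again, we bound the measure of the bad vectors by
\[
\sum_{j=m}^kq^{b_j},\qquad b_j=\sum_{i=1}^d\max(0,a_i+j-m+1)-j(d-1).
\]
If $j\ge m+h$, then $b_j=j-k-d-2$, and these terms contribute at most $2q^{-d-2}$. If $j<m+h$, then the summand with $i=d$ vanishes, so $b_j\le-(d-1)(m-1)\le-(h+d+1)$. There are at most $h$ such terms, and they contribute at most $hq^{1-h}q^{-d-2}\le q^{-d-2}$. Finally, $3q^{-d-2}<q^{-d}$.
\end{proof}

In the next two statements we assume that $S$ is perfect and that $\Gamma$ and $\Lambda$ are finitely generated.

\begin{lem}\label{length}
For each $f\in N$ there is a constant $c_f$, such that $|g^{-1}fg|_\Lambda\le c_f(1+|g|)$ for all $g\in Q$.
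\end{lem}
\begin{proof}
By Lemma~\ref{generation}(2), $f$ is a product of elements $s_B$ with $B$ a disc. So it is enough to find for each $s\in S$ a constant $c_s$, such that
\begin{align}\label{s_B}
|s_B|_\Lambda\le c_s(1+\dist(x_0,x))
\end{align}
for all vertices $x$ and all discs $B$ at $x$.

Suppose first that $h(x)\le d+2$. By \eqref{height} we have $x=\lambda x'$ with $\lambda\in\Lambda_0$ and $\dist(x_0,x')\le d+2$. Then $s_B=\lambda s_{B'}\lambda^{-1}$, where $B'$ belongs to a fixed finite set of discs, and $|\lambda|\le\dist(x_0,x)+d+2$. So in this case \eqref{s_B} follows from \eqref{LMR}.

In general let $B=[v+M]$ with $v\in tM\setminus M$. As $d\ge3$, Lemma~\ref{descent} gives $k$ and $y_1,y_2\in M$, such that $t^{-1}v,y_1,y_2$ are part of a basis of $M$ and the $\cO$-lattices $M_i=M+t^k\cO y_i$ satisfy $h(M_i)\le d+2$. We have $v\in tM_i$ and $v\notin M_1+M_2$. So $B_i=[v+M_i]$ is a disc at the class $x_i$ of $M_i$, and $B=B_1\cap B_2$ by Lemma~\ref{chart}. Moreover, $h(x)\le\dist(x_0,x)$ by \eqref{height}, whence
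\[
\dist(x_0,x_i)\le\dist(x_0,x)+k\le(2d+1)\dist(x_0,x)+d(d+2).
\]
Write $s$ as a product of commutators $[u,u']$ in $S$. Then $s_B$ is the corresponding product of the commutators $[u_{B_1},u'_{B_2}]$, and the first case applies to their entries.
\end{proof}

\begin{prop}\label{coupling}
The coupling $G$ of $\Gamma$ and $\Lambda$ has fundamental domains for which each $\beta(\lambda,\cdot)$ takes finitely many values, and for each $\gamma\in\Gamma$ there is $\eta>0$ with
\[
\int_X\exp\big(\eta|\alpha(\gamma,x)|_\Lambda\big)\,dx<\infty.
\]
In particular, it is $L^p$-integrable for all $p<\infty$.
\end{prop}
\begin{proof}
Choose Borel fundamental domains $Y$ for $\Gamma_0\backslash Q$ and $X$ for $Q/\Lambda_0$, such that $Y$ is relatively compact and each $x\in X$ minimizes $|\cdot|$ on $x\Lambda_0$. They are also fundamental domains for $\Gamma$ and $\Lambda$ in $G$. The values of $\beta(\lambda,\cdot)$ lie in the finite set $\Gamma\cap Y\lambda Y^{-1}$.

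Let $\gamma=\gamma_0f$ with $\gamma_0\in\Gamma_0$ and $f\in N$. For $x\in X$ write $\gamma_0x=x'\lambda$ with $x'\in X$ and $\lambda\in\Lambda_0$. Then $\alpha(\gamma,x)=\lambda\cdot x^{-1}fx$. We have $|x'|\le|\gamma_0|+|x|$, so $|\lambda|\le2|\gamma_0|+2|x|$. By \eqref{LMR} and Lemma~\ref{length} there is a constant $c_\gamma$ with
\[
|\alpha(\gamma,x)|_\Lambda\le c_\gamma(1+|x|),\qquad x\in X.
\]

It remains to see that $|x|$ has an exponential tail on $X$. By \eqref{height} we have $|x|=h(x^{-1}x_0)$. Give $\SL_d(\cO)$ measure $1$. The set of $x\in X$ for which $x^{-1}x_0$ lies in a given $\Lambda_0$-orbit has measure at most the reciprocal of the order of a stabilizer in this orbit. The stabilizer of $\bigoplus_it^{a_i}\cO e_i$ contains the elementary matrices whose $(1,d)$-entry is a polynomial of degree at most $a_1-a_d$. There are at most $(j+1)^d$ orbits of vertices with $h=j$. Hence $\{x\in X\mid|x|=j\}$ has measure at most $(j+1)^dq^{-j}$.
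\end{proof}

\subsection{The choice of \texorpdfstring{$S$}{S}}

\begin{lem}\label{S-exists}
For all $n\ge2$ and $D\ge2$ there is a $D$-quasirandom countable group $S$ which has $[T_{n-1}]$ and satisfies $H^n(S,\C)\ne0$.
\end{lem}
\begin{proof}
Let $S_0$ be a torsion-free cocompact lattice in $\SL_{n+1}(K)$ with $q\ge D_{n+1}$. It has $[T_{n-1}]$ by Remark~\ref{Garland}. The quotient of the building by $S_0$ is a finite $n$-dimensional classifying space, in which the ratio of the number of $n$-cells to the number of $(n-1)$-cells is $(q+1)/(n+1)>1$. So there is a non-zero class $\omega\in H^n(S_0,\C)$.

Take $m\ge7$ with $m>D$, and put
\[
U=\{(s_1,\dots,s_m)\in S_0^m\mid s_1\cdots s_m\in[S_0,S_0]\},\qquad S=U\rtimes\Alt(m).
\]
Since $S_0$ has finite abelianization, $S$ has finite index in $S_0^m\rtimes\Alt(m)$. Hence it has $[T_{n-1}]$. The sum of the pullbacks of $\omega$ under the $m$ projections $S_0^m\to S_0$ is non-zero and $\Alt(m)$-invariant. So it extends to $S_0^m\rtimes\Alt(m)$, and the extension restricts to a non-zero class of $S$.

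Let $S'$ be the normal closure of $\Alt(m)$ in $S$. Denote by $u_{ij}(s)\in U$ the element with entries $s$ at $i$, $s^{-1}$ at $j$ and $1$ elsewhere. The commutator of $u_{14}(s)$ with the cycle $(1\,2\,3)$ is $u_{12}(s)$, so $S'$ contains all $u_{ij}(s)$. As $[u_{12}(s),u_{13}(s')]=([s,s'],1,\dots,1)$, these elements generate $U$, and $S'=S$. Thus a non-trivial unitary representation of $S$ is non-trivial on $\Alt(m)$, so its dimension is at least $m-1\ge D$.
\end{proof}

\begin{thrm}\label{main}
For every $n\ge2$ there are finitely generated groups $\Gamma$ and $\Lambda$ such that
\begin{enumerate}
\item $\Gamma$ has property $[T_n]$;
\item $H^n(\Lambda,\C)\ne0$, and $\Lambda$ has neither $[T_n]$ nor $(T_n)$;
\item $\Gamma$ and $\Lambda$ admit a measure equivalence coupling which is $L^p$-integrable for all $p<\infty$.
\end{enumerate}
\end{thrm}
\begin{proof}
Take $d=n+2$, a prime power $q\ge D_d$, and $S$ as in Lemma~\ref{S-exists} with $D=D_d$. Then (1) is Theorem~\ref{Gamma-has-T_n}, and (2) is Proposition~\ref{H^n(Lambda)}. The groups are lattices in $G$, so they are measure equivalent. Since $\Gamma$ has (T), so does $\Lambda$ by \cite[Corollary 1.4]{Furman}, and both are finitely generated. As $S$ is perfect, (3) follows from Proposition~\ref{coupling}.
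\end{proof}

\begin{cor}
Property $[T_n]$ is an invariant of measure equivalence of countable groups if and only if $n=1$. For each $1\le p<\infty$ the same is true of $L^p$-integrable measure equivalence of finitely generated groups.
\end{cor}
\begin{proof}
The case $n=1$ is Furman's theorem, and the case $n\ge2$ is Theorem~\ref{main}.
\end{proof}

\begin{rem}
The construction gives nothing for $n=1$, because a quasirandom group $S$ has $H^1(S,\C)=0$. For $n\ge3$ the class that we found lies in degree $n$. We do not know whether a group with $[T_n]$, $n\ge3$, can be measure equivalent to a group without $[T_2]$.
\end{rem}

\end{document}
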